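\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\hQ}{\hat{\Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mcR}{\mathring{\cR}}
\newcommand{\fT}{\mathfrak{C}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fU}{\mathfrak{U}}
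\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\uU}{\underline{U}}
\newcommand{\ua}{\underline{a}}
\newcommand{\up}{\underline{p}}
\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\cHur}{\overline{\Hur}}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\NAdm}{\mathrm{NAdm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\set}[1]{\left\{#1\right\}}
\renewcommand{\phi}{\varphi}

\title[Simplicial models and the Poincar\'e property]
{Simplicial models and the Poincar\'e property for Hurwitz-Ran spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp forms of Bianchi's three main theorems on Hurwitz-Ran spaces.
We extend functoriality to monotone maps of the plane, and show that
monotonicity is necessary. We construct a simplicial model, with the correct
homotopy type, for the Hurwitz-Ran space of every nice couple and every
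PMQ-group pair. In particular the comparison map
$\Hur^\Delta(\Q)\to\Hur((0,1)^2;\Q_+)$ is a homotopy equivalence for every
augmented partially multiplicative quandle (PMQ) $\Q$; it is a homeomorphism
exactly when $\Q$ is locally finite. Finally we prove that a PMQ is Poincar\'e
if and only if it is $\Z$-Poincar\'e. Finite PMQs realising all Brieskorn
singularities show that this criterion cannot be weakened.
\end{abstract}

\maketitle

\section{Introduction}
Bianchi associates two kinds of Hurwitz spaces with a \emph{partially
multiplicative quandle} (PMQ) $\Q$. Both parametrise finite subsets of the plane
carrying a monodromy, and in both of them points may collide when their
monodromies can be multiplied in $\Q$.

The \emph{simplicial Hurwitz space} $\Hur^\Delta(\Q)$ of \cite{Hur1} is defined
for augmented $\Q$. It is an open subspace of a cell complex $|\Arr(\Q)|$, which
makes it suitable for computations. The \emph{Hurwitz-Ran space}
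$\Hur(\fT;\Q,G)$ of \cite{Hur2} is defined for every nice couple
$\fT=(\cX,\cY)$ of semi-algebraic subsets of the upper half-plane and every
PMQ-group pair $(\Q,G)$. Its topology is suited to geometric arguments.

The main results of \cite{Hur2} are the following. Hurwitz-Ran spaces are
functorial for certain semi-algebraic maps of the plane with contractible
fibres. If $\Q$ is locally finite, a continuous bijection
$\upsilon\colon\Hur^\Delta(\Q)\to\Hur((0,1)^2;\Q_+)$ is a homeomorphism. To
decide whether $\Q$ is \emph{Poincar\'e}, i.e.\ whether all components of
$\Hur^\Delta(\Q)$ are topological manifolds, one only needs to inspect the
components indexed by $\Q$ inside its completion $\hQ$. In this article we
strengthen each of these results and show that the new statements are sharp.

\subsection{Statement of results}
A \emph{monotone morphism} of nice couples is a pointed, proper map $\C\to\C$ of
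degree $1$ that has connected fibres and respects the couples. It is
\emph{strict} if it merges no two points of $\cX$ outside the second space of
the target (see Definition \ref{defn:monotone}). Our first result combines
Theorem \ref{thm:functor} and Proposition \ref{prop:necessary}.

\begin{athm}\label{thm:A}
The spaces $\Hur(\fT;\Q,G)$ are functorial for strict monotone morphisms, and
for all monotone morphisms if $\Q$ is complete. In both cases the functor is
continuous for the compact-open topology on morphisms. The hypothesis that
fibres be connected cannot be dropped.
\end{athm}

This allows us to act on configurations by maps built from an arbitrary
triangulation. We use it to prove our second result, which combines Theorem
\ref{thm:model} and Corollaries \ref{cor:general} and \ref{cor:square}.

\begin{athm}\label{thm:B}
For every nice couple $\fT$ and every PMQ-group pair $(\Q,G)$ there are a
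simplicial set $S$, a union of open simplices $\Hur^\Delta(\fT;\Q,G)\subseteq|S|$,
and a continuous bijection
\[
 \Hur^\Delta(\fT;\Q,G)\to\Hur(\fT;\Q,G)
\]
which is a homotopy equivalence. Both spaces have the homotopy type of a CW
complex.

For every augmented PMQ $\Q$ the map
$\upsilon\colon\Hur^\Delta(\Q)\to\Hur((0,1)^2;\Q_+)$ is a homotopy equivalence.
It is a homeomorphism if and only if $\Q$ is locally finite; otherwise its
source and target are not even abstractly homeomorphic.
\end{athm}

The simplices of $S$ are configurations supported on certain grids. The first
part of the theorem requires neither finiteness nor augmentation, and it allows
$\cY\neq\emptyset$.

Let now $\Q$ be locally finite. For $a\in\Q$ let $h(a)$ be the maximal length of
a factorisation of $a$. Let $C(a)$ be the cellular chain complex of the pair
$(|\Arr(\Q)(a)|,|\NAdm(\Q)(a)|)$, which is a finitely generated complex of free
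abelian groups. By \cite[Theorem 9.6]{Hur2}, the complexes $C(a)\otimes R$
detect whether $\Q$ is \emph{$R$-Poincar\'e}, i.e.\ whether the components of
$\Hur^\Delta(\Q)$ are $R$-homology manifolds. We show that they also detect
topological manifolds.

\begin{athm}\label{thm:C}
For a locally finite PMQ $\Q$ the following are equivalent:
\begin{enumerate}
 \item $\Q$ is Poincar\'e;
 \item $\Q$ is $\Z$-Poincar\'e;
 \item $\bigoplus_iH_i(C(a))\cong\Z$ for all $a\in\Q$;
 \item $\Hur^\Delta(\Q)(a)$ is homeomorphic to $\R^{2h(a)}$ for all $a\in\Q$.
\end{enumerate}
\end{athm}

Thus, for a finite PMQ which is locally finite, the Poincar\'e property is
decided by a finite computation with integer matrices. Theorem
\ref{thm:component} gives the same equivalence for one component at a time. Our
last result concerns the sharpness of Theorem \ref{thm:C}.

\begin{athm}\label{thm:D}
\begin{enumerate}
 \item Let $R$ be a commutative ring. Every $R$-Poincar\'e PMQ is Poincar\'e if
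 and only if no prime number is invertible in $R$.
 \item For every $n\ge3$ there is a finite and locally finite PMQ $\Q$ which is
 not Poincar\'e, although $\Hur^\Delta(\Q)(a)$ is a manifold for all $a\in\Q$
 with $h(a)<n$.
 \item There is a Poincar\'e PMQ $\Q$ with $22$ elements such that no
 triangulation refining the cell stratification makes $\Hur^\Delta(\Q)$ a PL
 manifold.
\end{enumerate}
\end{athm}

\subsection{Outline of the article}
Section \ref{sec:recollections} collects the definitions and the results of
\cite{Hur1,Hur2} that we use. In Section \ref{sec:functoriality} we construct
the maps induced by monotone morphisms.

In Section \ref{sec:models} we let the non-decreasing surjections of $[0,1]$ act
on configurations, extract a simplicial set from this action, and prove Theorem
\ref{thm:B}.

In Section \ref{sec:Poincare} we split a factor $\R^2$ off the local models of
Hurwitz spaces and prove Theorem \ref{thm:C}.

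In Section \ref{sec:Brieskorn} we construct the Brieskorn PMQs, prove Theorem
\ref{thm:D} and complete the proof of Theorem \ref{thm:A}. Two technical lemmas
are proved in Appendix \ref{sec:deferred}.

\subsection{Motivation and earlier work}
The deloopings of Hurwitz spaces in \cite{Hur3} are expressed through
\emph{relative} Hurwitz-Ran spaces, which the comparison theorem of \cite{Hur2}
does not cover. Moreover \cite[Example 9.2]{Hur2} exhibits one PMQ for which
$\upsilon$ is not a homeomorphism, and the discussion following it asks which of
the two topologies is the right one. By Theorem \ref{thm:B} this choice never
affects the homotopy type. The rational Poincar\'e property is a hypothesis of
the cohomology computation in \cite{Hur3}, and the Poincar\'e property is
established for the geodesic PMQs of symmetric groups in \cite{Hur4}.

Several of our tools come from elsewhere. The definition of the induced maps in
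Section \ref{sec:functoriality} is Bianchi's, and for semi-algebraic morphisms
continuity in families is \cite[Propositions 4.6 and 4.10]{Hur2}.
Reparametrisations of the interval act on geometric realisations in the work of
Besser \cite{Besser} and Drinfeld \cite{Drinfeld}, and they also appear in
\cite[Section 8]{Hur2}. The partition of unity argument in Theorem
\ref{thm:model} is modelled on Dowker's comparison of the weak and metric
topologies of a simplicial complex \cite{Dowker}. For ordinary Ran spaces,
different topologies are compared in \cite{CepekLejay,DouteauLabeye}. The deep
input of Theorem \ref{thm:C} is the double suspension theorem of Cannon and
Edwards \cite{Cannon,Edwards}; what we add is that the local models of Hurwitz
spaces are always cones on double suspensions.

\tableofcontents

\section{Recollections on Hurwitz-Ran spaces}\label{sec:recollections}
In this section we fix notation and state the facts that we take from
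\cite{Hur1,Hur2}.

\subsection{PMQs}
A PMQ is a set $\Q$ with an element $\one$, a quandle operation
$(a,b)\mapsto a^b$ satisfying $\one^a=\one$ and $a^\one=a$, and an associative
partial product with unit $\one$. One requires
\[
 ab=b\,a^b,\qquad (ab)^c=a^cb^c,\qquad a^{bc}=(a^b)^c.
\]
In the first two equations either side is defined if the other is; the third is
imposed when $bc$ is defined. A PMQ is \emph{complete} if all products are
defined. Every PMQ $\Q$ embeds in its completion $\hQ$. A product in $\hQ$ lies
in $\Q$ exactly when its factors lie in $\Q$ and it is already defined there
\cite[Section 2]{Hur1}.

We put $\Q_+=\Q\setminus\set{\one}$. The PMQ $\Q$ is \emph{augmented} if no
product of two elements of $\Q_+$ equals $\one$; then $\hQ$ is augmented too. A
\emph{factorisation} of $b\in\hQ$ is a sequence in $\Q_+$ with product $b$. An
augmented PMQ is \emph{locally finite} if each of its elements has finitely many
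factorisations.

A \emph{PMQ-group pair} $(\Q,G)$ consists of a right action of a group $G$ on a
PMQ $\Q$ and an equivariant map of PMQs $\fe\colon\Q\to G$, such that $\fe(b)$
acts as $(-)^b$. Then $(\hQ,G)$ is also a PMQ-group pair.

\subsection{Configurations}
\begin{nota}
We write $\bH$ for the closed upper half-plane, $*=-\sqrt{-1}$ for the basepoint
of $\C$, and $\cR=[0,1]^2$, $\mcR=(0,1)^2$. Paths are composed from left to
right. A \emph{nice couple} $\fT=(\cX,\cY)$ consists of semi-algebraic sets
$\cY\subseteq\cX\subseteq\bH$ with $\cY$ closed in $\cX$.
\end{nota}

For a finite set $P\subset\cX$ let $\fG(P)=\pi_1(\C\setminus P,*)$. A system of
arcs from $*$ to the points of $P$, disjoint away from $*$, gives a basis of
$\fG(P)$ consisting of clockwise loops. Such a basis is called an
\emph{admissible generating set}. The subset $\fQ(P)\subseteq\fG(P)$ consists of
$\one$ and the conjugates of the generators associated with $P\setminus\cY$; it
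is a PMQ with trivial product.

A point of $\Hur(\fT;\Q,G)$ is a \emph{configuration} $\fc=(P,\psi,\phi)$, where
$(\psi,\phi)\colon(\fQ(P),\fG(P))\to(\Q,G)$ is a map of PMQ-group pairs. The set
$P$ is the \emph{support} of $\fc$. The monodromy can be prescribed freely on an
admissible generating set, with values in $\Q$ over $P\setminus\cY$ and in $G$
over $P\cap\cY$ \cite[Theorem 3.3]{Hur1}. We write $\fc'=(P',\psi',\phi')$, and
similarly for other decorations. If $\cY=\emptyset$ the group is irrelevant, and
we write $\Hur(\cX;\Q)$. For augmented $\Q$, replacing $\Q$ by $\Q_+$ in the
notation selects the configurations with $\psi^{-1}(\one)=\set{\one}$.

\begin{defn}
An element of $\fG(P)$ is \emph{simple} if it is represented, up to free
homotopy, by a clockwise Jordan curve enclosing no point of $P\cap\cY$.
\end{defn}

We apply \cite[Propositions 2.11 and 2.14]{Hur2} to the nice couple
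$(P,P\cap\cY)$. They say that a simple element $g$ can be written as
$g_1\cdots g_r$ with $g_i\in\fQ(P)$, and that
\[
 \hat\psi(g):=\psi(g_1)\cdots\psi(g_r)\in\hQ
\]
does not depend on this choice. Clearly
$\hat\psi(g^{g'})=\hat\psi(g)^{\phi(g')}$ for $g'\in\fG(P)$, and
$\fe\hat\psi(g)=\phi(g)$.

\subsection{The Ran topology}
An \emph{adapted covering} of $P$ is a family $\uU=(U_z)_{z\in P}$ of convex,
semi-algebraic open neighbourhoods of the points of $P$. Their closures must be
compact, disjoint and must avoid $*$, and $\bar U_z\cap\cY=\emptyset$ for
$z\notin\cY$. We also write $\uU$ for the union of the $U_z$.

For $\fc\in\Hur(\fT;\hQ,G)$, the \emph{normal neighbourhood} $\fU(\fc;\uU)$
consists of those $\fc'$ such that $P'$ lies in $\uU$, meets every $U_z$, and
\begin{equation}\label{eq:normal}
 \phi'[\gamma]=\phi[\gamma],\qquad
 \hat\psi'[\gamma]=\hat\psi[\gamma]\ \text{ if $[\gamma]\in\fG(P)$ is simple},
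\end{equation}
for all based loops $\gamma$ in $\C\setminus\bar\uU$. In the second equation the
class of $\gamma$ in $\fG(P')$ is automatically simple. It is enough to check
\eqref{eq:normal} on loops representing an admissible generating set of
$\fG(P)$, because every simple element is a product of conjugates of the
generators lying in $\fQ(P)$.

Normal neighbourhoods are the basis of a Hausdorff topology
\cite[Proposition 3.8]{Hur2}, which we call the \emph{Ran topology}. It is first
countable, as one may use round discs of radius $1/n$. The support is continuous
for the Hausdorff distance, and the configurations with a given support form a
discrete subspace.

By \cite[Subsections 4.1 and 4.3]{Hur2}, $\Hur(\fT;\Q,G)$ is the subspace of
$\Hur(\bar\cX,\bar\cY;\hQ,G)$ of configurations supported in $\cX$ for which
$\psi$ takes values in $\Q$.

For $\cY=\emptyset$, the \emph{total monodromy} of $\fc$ is the value of
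$\hat\psi$ on the clockwise boundary of a large rectangle with $*$ on its lower
side. It is a locally constant function to $\hQ$, whose fibres are denoted
$\Hur(\cX;\Q)_b$. An element $a\in\Q$ acts by \emph{global conjugation},
replacing $\psi$ with $(-)^a\circ\psi$.

\subsection{The simplicial Hurwitz space}\label{subsec:Arr}
Let $I_n=\set{0,\frac1{n+1},\dots,\frac n{n+1},1}$. We regard $\Delta^n$ as the
space of non-decreasing maps $s\colon I_n\to[0,1]$ fixing $0$ and $1$. We denote
by $\bar s$ the piecewise linear extension of $s$ to $[0,1]$, extended further
by the identity to $\R$ when needed.

Let $\Q$ be augmented. The CW complex $|\Arr(\Q)|$ has one cell
$\Delta^p\times\Delta^q$ for each non-degenerate $(p+2)\times(q+2)$ array $\ua$
with entries in $\hQ$. Such an array lists the monodromies of a configuration
$\fc_{\ua}$ supported in $I_p\times I_q$. By \cite[Section 8]{Hur2} the maps
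\[
 e^{\ua}(s,t)=(\bar s\times\bar t)_*\fc_{\ua}
\]
assemble into a continuous bijection
$\upsilon\colon|\Arr(\Q)|\to\Hur(\cR;\hQ_+)$. Here $(-)_*$ is the induced map,
which we recall in Section \ref{sec:functoriality}. The preimage of
$\Hur(\mcR;\Q_+)$ is $\Hur^\Delta(\Q)$, and its complement is a subcomplex
$|\NAdm(\Q)|$. A suffix $(b)$ selects the part with total monodromy $b$; the
spaces $\Hur^\Delta(\Q)(b)$ are the components of $\Hur^\Delta(\Q)$.

If $\Q$ is locally finite, then $|\Arr(\Q)(a)|$ is a finite complex for
$a\in\Q$, and $\upsilon\colon\Hur^\Delta(\Q)\to\Hur(\mcR;\Q_+)$ is a
homeomorphism \cite[Theorem 9.1]{Hur2}.

\section{Functoriality for monotone maps}\label{sec:functoriality}
In this section we fix a PMQ-group pair $(\Q,G)$ and prove the positive part of
Theorem \ref{thm:A}.

\subsection{Monotone morphisms}
\begin{defn}\label{defn:monotone}
A \emph{monotone morphism} $\xi\colon(\cX,\cY)\to(\cX',\cY')$ is a continuous,
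proper map $\xi\colon(\C,*)\to(\C,*)$ of degree $1$, with connected fibres, such
that $\xi(\cX)\subseteq\cX'$ and $\xi(\cY)\subseteq\cY'$. It is \emph{strict} if
every fibre over a point of $\cX'\setminus\cY'$ contains at most one point of
$\cX$.
\end{defn}

Such a map is a closed surjection with connected fibres, so preimages of
connected sets are connected. Hence monotone morphisms form a category, and the
strict ones form a subcategory. The lax morphisms of \cite{Hur2} are monotone,
and the morphisms of \cite{Hur2} are strict.

\begin{lem}\label{lem:monotone}
Let $\xi$ be a monotone morphism.
\begin{enumerate}
 \item For every open $V\subseteq\C$ the map $\xi^{-1}(V)\to V$ is a weak
 equivalence. In particular, for $P\subset\cX$ finite and $P'=\xi(P)$, there is
 a unique homomorphism $\xi^*\colon\fG(P')\to\fG(P)$ with
 $\xi^*[\xi\gamma]=[\gamma]$ for all based loops $\gamma$ in
 $\C\setminus\xi^{-1}(P')$.
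 \item If $g\in\fG(P')$ is freely represented by a clockwise Jordan curve
 enclosing exactly the subset $A\subseteq P'$, then $\xi^*g$ is freely
 represented by a clockwise Jordan curve enclosing exactly the subset
 $P\cap\xi^{-1}(A)$ of $P$.
\end{enumerate}
\end{lem}
We prove Lemma \ref{lem:monotone} in Subsection \ref{subsec:proofmonotone}.
Since $\xi(\cY)\subseteq\cY'$, it implies that $\xi^*$ preserves simple
elements.

\subsection{Induced maps}
For $\fc\in\Hur(\fT;\hQ,G)$ we define $\xi_*\fc=(P',\psi',\phi')$ by
\[
 P'=\xi(P),\qquad\phi'=\phi\circ\xi^*,\qquad\psi'=\hat\psi\circ\xi^*|_{\fQ(P')}.
\]
The map $\psi'$ is equivariant along $\phi'$ and satisfies $\fe\psi'=\phi'$ on
$\fQ(P')$. As $\fQ(P')$ has trivial product, $\xi_*\fc$ is a configuration.

Write a simple $g\in\fG(P')$ as a product of elements $g_i\in\fQ(P')$, and each
$\xi^*g_i$ as a product of elements of $\fQ(P)$. Concatenating gives such an
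expression for $\xi^*g$. Hence
\begin{equation}\label{eq:hat}
 \hat\psi'(g)=\hat\psi(\xi^*g)\qquad\text{for all simple }g\in\fG(P').
\end{equation}

\begin{thm}\label{thm:functor}
The assignment $\xi\mapsto\xi_*$ makes $\Hur(-;\hQ,G)$ a functor on monotone
morphisms. The map $(\xi,\fc)\mapsto\xi_*\fc$ is continuous, where morphisms
carry the compact-open topology. If $\xi$ is strict, then $\xi_*$ restricts to a
map $\Hur(\fT;\Q,G)\to\Hur(\fT';\Q,G)$.
\end{thm}
\begin{proof}
The characterisation of $\xi^*$ gives $(\xi'\xi)^*=\xi^*(\xi')^*$. Together with
\eqref{eq:hat} this proves functoriality. If $\xi$ is strict, then
$\xi^*\fQ(P')\subseteq\fQ(P)$ by Lemma \ref{lem:monotone}(2), which proves the
last statement.

For continuity, fix $\xi$ and $\fc$, put $\fc'=\xi_*\fc$, and let $\uU'$ be an
adapted covering of $P'$. By Lemma \ref{lem:monotone}(1) there are based loops
$\gamma_j$ in $\C\setminus\xi^{-1}(\bar\uU')$ whose images $\xi\gamma_j$
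represent an admissible generating set of $\fG(P')$. Choose an adapted covering
$\uU$ of $P$ with $\xi(\bar U_z)\subset U'_{\xi(z)}$ for all $z\in P$. The loops
$\gamma_j$ then avoid $\bar\uU$.

Every monotone morphism $\eta$ close enough to $\xi$ has two properties: it
satisfies $\eta(\bar U_z)\subset U'_{\xi(z)}$ for all $z\in P$, and the straight
homotopies from $\xi\gamma_j$ to $\eta\gamma_j$ avoid $\bar\uU'$. Take such an
$\eta$ and any $\fc_1\in\fU(\fc;\uU)$, and put $\fc'_1=\eta_*\fc_1$. The support
$P'_1$ lies in $\uU'$ and meets each of its components. The loops $\gamma_j$
avoid $\eta^{-1}(P'_1)$, so
\[
 \phi'_1[\xi\gamma_j]=\phi'_1[\eta\gamma_j]=\phi_1[\gamma_j]=\phi[\gamma_j]
 =\phi'[\xi\gamma_j].
\]
If $\xi\gamma_j$ is the generator of a point outside $\cY'$, all five classes
are simple. By \eqref{eq:normal} and \eqref{eq:hat}, the same equalities then
hold for the $\hQ$-valued monodromies. Thus $\fc'_1\in\fU(\fc';\uU')$.
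\end{proof}

If $\Q$ is augmented, then $\xi_*$ also preserves the subspaces
$\Hur(-;\hQ_+,G)$, because $\hQ_+$ is closed under products. Since the
configurations with a given support form a discrete space, we obtain the
following.

\begin{cor}\label{cor:path}
If $\xi_t$ is a path of monotone morphisms and $\xi_t(P)$ does not depend on
$t$, then $(\xi_t)_*\fc$ does not depend on $t$.
\end{cor}

\section{Simplicial models}\label{sec:models}
Throughout the section we fix a nice couple $\fT=(\cX,\cY)$ and a PMQ-group pair
$(\Q,G)$. We work inside the space $\cH:=\Hur(\bar\cX,\bar\cY;\hQ,G)$.

\subsection{Square tilings}
\begin{defn}
A \emph{square tiling} is a locally finite, regular CW structure on $\C$ having
$*$ as a vertex, together with homeomorphisms from $[0,1]$ to each closed edge
and from $[0,1]^2$ to each closed $2$-cell. We require that each
parametrisation of a $2$-cell restrict, along each of the four maps
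$t\mapsto(t,0),(t,1),(0,t),(1,t)$, to the parametrisation of an edge. The tiling
is \emph{adapted} to $\fT$ if $\cX$ and $\cY$ are unions of open cells.
\end{defn}

The \emph{standard tiling}, by unit squares with vertices in $\Z[\sqrt{-1}]$, is
adapted to $\cR$ and to $\mcR$.

\begin{lem}
Every nice couple admits an adapted square tiling.
\end{lem}
\begin{proof}
By \cite{Lojasiewicz} there is a locally finite triangulation of $\C$ in which
the semi-algebraic sets $\cX$, $\cY$ and $\set{*}$ are unions of open simplices.
Cut each triangle into three squares. The square at the first vertex consists of
the points with barycentric coordinates proportional to $(1,x,y)$, for
$(x,y)\in[0,1]^2$, and the other two are defined symmetrically. These
parametrisations agree along common edges, and each open cell lies in an open
simplex.
\end{proof}

We fix an adapted tiling. The closures $\bar\cX$ and $\bar\cY$ are then
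subcomplexes.

\begin{nota}
Let $M$ be the monoid of non-decreasing surjections $[0,1]\to[0,1]$, with the
uniform topology, and let $M^\times\subset M$ be the group of homeomorphisms.
Note that $M$ is convex, and that $(1-t)\Id+tf\in M^\times$ for all $f\in M$ and
$0\le t<1$.

For $\fc\in\cH$ let $T(\fc)\subset[0,1]$ be the finite set consisting of $0$,
$1$ and all coordinates of the points of $P$ in the squares containing them. It
depends continuously on $\fc$ in the Hausdorff distance.
\end{nota}

For $f\in M$ let $\xi_f\colon\C\to\C$ be given by $f\times f$ on every square.
This map preserves all closed cells, so it is proper and pointed, and it
preserves $\bar\cX$ and $\bar\cY$. It has degree $1$ by convexity of $M$. The
fibre over a point $z$ of an open cell $e$ is a union of rectangles, one in each
square containing $z$. All of them contain the non-empty set
$\xi_f^{-1}(z)\cap\bar e$, so the fibre is connected.

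By Theorem \ref{thm:functor} the formula $f\fc:=(\xi_f)_*\fc$ is therefore a
continuous action of $M$ on $\cH$. It satisfies $T(f\fc)=f(T(\fc))$.

\begin{lem}\label{lem:action}
Let $\fc\in\cH$ and $f\in M$.
\begin{enumerate}
 \item The configuration $f\fc$ depends only on the restriction of $f$ to
 $T(\fc)$.
 \item If $f$ is constant near each point of $T(\fc)$, then $\fc'\mapsto f\fc'$
 is constant on a neighbourhood of $\fc$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply Corollary \ref{cor:path} to a segment in $M$. In (2), the map
$\xi_f$ is constant near each point of $P$. Hence the continuous map
$\fc'\mapsto f\fc'$ sends a neighbourhood of $\fc$ into the discrete space of
configurations supported on $\xi_f(P)$.
\end{proof}

\subsection{The simplicial set}
The sets $I_n$, with non-decreasing maps fixing $0$ and $1$, form a category
isomorphic to the opposite of the simplex category.

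\begin{defn}
Let $S_n=\set{\fc\in\cH\mid T(\fc)\subseteq I_n}$. A morphism
$\alpha\colon I_n\to I_m$ acts by $\fc\mapsto\bar\alpha\fc$. By Lemma
\ref{lem:action}(1) this defines a simplicial set $S$, and the formula
$(\fc,s)\mapsto\bar s\fc$, for $(\fc,s)\in S_n\times\Delta^n$, defines a
continuous map $|S|\to\cH$.
\end{defn}

\begin{lem}
The map $|S|\to\cH$ is a bijection. Open simplices correspond to
$M^\times$-orbits, and closed simplices to the sets $M\fc$.
\end{lem}
\begin{proof}
Injections $I_{n-1}\to I_n$ extend to elements of $M^\times$. Hence
$\fc\in S_n$ is non-degenerate exactly when $T(\fc)=I_n$. Each point of $|S|$
has a unique representative $(\fc,s)$ with $\fc$ non-degenerate and $s$
injective. This point maps to a given $\fd\in\cH$ if and only if
$s(I_n)=T(\fd)$ and $\fc=\bar s^{-1}\fd$. These conditions determine exactly one
triple $n,s,\fc$. The second statement follows from Lemma \ref{lem:action}(1).
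\end{proof}

From now on we identify the sets $|S|$ and $\cH$. For $Z\subseteq\cH$ we write
$Z$ for the space with the Ran topology, and $Z^\Delta$ for the same set with
the subspace topology from $|S|$.

On $|S|$ the action reads $f(\fc,s)=(\fc,f\circ s)$. The product of a quotient
map with a compact simplex is a quotient map. Hence, for $f_0,\dots,f_k\in M$
and in barycentric coordinates, the map
\begin{equation}\label{eq:CWaction}
 \Delta^k\times|S|\to|S|,\qquad (t,\fc)\mapsto\Big(\sum t_if_i\Big)\fc
\end{equation}
is continuous.

\subsection{Comparison of the two topologies}
\begin{thm}\label{thm:model}
Let $Z\subseteq\cH$ be any union of open simplices.
\begin{enumerate}
 \item The identity $Z^\Delta\to Z$ is a homotopy equivalence. The inverse and
 the homotopies can be chosen to move each $\fc$ within $M\fc$.
 \item $Z$ has the homotopy type of a CW complex.
 \item If each point of $Z$ lies in the closure in $|S|$ of only finitely many
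 open simplices of $Z$, then the identity $Z^\Delta\to Z$ is a homeomorphism.
 Otherwise $Z^\Delta$ is not first countable, so it is not homeomorphic to $Z$.
\end{enumerate}
\end{thm}

To construct the inverse we average maps that collapse clusters of coordinates.
An average of arbitrary collapses might move a configuration out of $Z$. The
following definition prevents this by forcing the collapses to be nested.

\begin{defn}
A \emph{comb} is a union $J\subset[0,1]$ of finitely many, and at least two,
disjoint closed intervals of positive length with rational endpoints. We require
that $0,1\in J$, and that the maximal length $\delta_J$ of a component be
smaller than the distance between any two components. We write $\mathring J$ for
the interior of $J$ in $[0,1]$.
\end{defn}

For each comb choose $f_J\in M$ which is constant on every component of $J$,
with distinct values on distinct components. Then for $x,y\in J$ we have
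\begin{equation}\label{eq:comb}
 f_J(x)=f_J(y)\iff|x-y|\le\delta_J.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:model}]
\emph{Step 1: a partition of unity.} For a comb $J$ consider the open set
$O_J=\{\fc\in Z\mid T(\fc)\subset\mathring J\}$ of $Z$. By Lemma
\ref{lem:action}(2) the map $\fc\mapsto f_J\fc$ is locally constant on $O_J$.
Hence the sets
\[
 W_{J,\fd}=\set{\fc\in O_J\mid f_J\fc=\fd}\quad(\fd\in Z),\qquad
 W_J=\bigcup_{\fd\in Z}W_{J,\fd}
\]
are open and closed in $O_J$.

The sets $W_J$ cover $Z$. Indeed, given $\fc$, let $J$ consist of one very short
interval around each point of $T(\fc)$. Then $f_J$ agrees on $T(\fc)$ with an
element of $M^\times$, so $f_J\fc\in Z$.

Let $\mu_J(\fc)$ be the distance between the sets $T(\fc)$ and
$[0,1]\setminus\mathring J$ if $\fc\in W_J$, and $0$ otherwise. This distance is
continuous on $Z$ and vanishes outside $O_J$. So $\mu_J\colon Z\to[0,1]$ is
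continuous, and it is positive exactly on $W_J$.

Enumerate the combs as $J_1,J_2,\dots$, and put $\mu=\sup_k2^{-k}\mu_{J_k}$,
which is continuous and positive. The functions
$\max(0,2^{-k}\mu_{J_k}-\mu/2)$ form a locally finite family with positive sum.
Normalising them, we get a locally finite partition of unity $(\lambda_J)$ on
$Z$ with the closed support of $\lambda_J$ contained in $W_J$.

\emph{Step 2: a map to the nerve.} Let $N$ be the nerve of the open cover
$(W_{J,\fd})$, with the weak topology. Define $p\colon Z\to N$ by
\[
 p(\fc)=\sum_J\lambda_J(\fc)\,(J,f_J\fc).
\]
Near a given $\fc$ only finitely many $J$ contribute, namely those with $\fc$ in
the closed support of $\lambda_J$. For these, $\fc'\mapsto f_J\fc'$ is constant
near $\fc$. So $p$ locally takes values in a single simplex, and it is
continuous.

\emph{Step 3: a map out of the nerve.} Consider a point
$\sum_{i=0}^kt_i(J_i,\fd_i)$ of $N$ with all $t_i>0$, numbered so that
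$\delta_{J_0}$ is minimal. Put $F=\sum t_if_{J_i}$ and $K=\bigcap J_i$.

All $f_{J_i}$ are non-decreasing, so $F$ identifies two points exactly when
every $f_{J_i}$ does. By \eqref{eq:comb}, the maps $F$ and $f_{J_0}$ therefore
identify the same pairs of points of $K$. Both take finitely many values on $K$,
so there is $g\in M^\times$ with $F=gf_{J_0}$ on $K$. For every
$\fc\in\bigcap W_{J_i,\fd_i}$ we have $T(\fc)\subset K$, and hence
\[
 F\fc=g\fd_0\in Z.
\]
This configuration is independent of $\fc$, and we take it as the value of a map
$q\colon N\to Z^\Delta$. On a closed simplex of $N$ we can compute $q$ with one
fixed $\fc$. Thus $q$ is continuous by \eqref{eq:CWaction}.

\emph{Step 4: the homotopies.} Put $F_\fc=\sum_J\lambda_J(\fc)f_J$. Then
$qp(\fc)=F_\fc\fc$. Consider
\[
 H(\fc,t)=\big((1-t)\Id+tF_\fc\big)\fc.
\]
For $t<1$ this lies in $M^\times\fc\subseteq Z$, and for $t=1$ it lies in $Z$ by
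Step 3. As a map $Z\times[0,1]\to Z$ it is continuous because the action of $M$
is. As a map $Z^\Delta\times[0,1]\to Z^\Delta$ it is continuous by
\eqref{eq:CWaction} and local finiteness of $(\lambda_J)$. So $qp$ is a homotopy
inverse of $Z^\Delta\to Z$, which proves (1).

We have also shown that $Z$ is a homotopy retract of the CW complex $N$. This
implies (2) by \cite[Proposition A.11]{Hatcher}.

\emph{Step 5: local finiteness.} Let $\fc\in Z$ lie in the closure of only
finitely many open simplices of $Z$. Choose $f\in M$ which fixes each point of
$T(\fc)$ and is constant near it. By Lemma \ref{lem:action}, $f\fc'=\fc$ for all
$\fc'$ in a neighbourhood $V$ of $\fc$ in $Z$. So $\fc$ lies in the closure of
the open simplex of every $\fc'\in V$, and $V$ is contained in a finite
subcomplex. On a finite subcomplex the two topologies agree, as the finer one is
compact and the coarser one is Hausdorff. Hence $Z\to Z^\Delta$ is continuous at
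$\fc$.

Suppose instead that $\fc$ lies in the closure of distinct open simplices
$e_1,e_2,\dots$ of $Z$, none of which contains $\fc$. Given neighbourhoods
$V_1,V_2,\dots$ of $\fc$ in $Z^\Delta$, pick $\fc_n\in e_n\cap V_n$. The set of
all $\fc_n$ meets each closed simplex in a finite set, so it is closed. Its
complement is a neighbourhood of $\fc$ containing no $V_n$. Hence $Z^\Delta$ is
not first countable.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
For $f\in M^\times$ the homeomorphism $\xi_f$ preserves every open cell, so it
is a strict morphism $\fT\to\fT$. Thus $\Hur(\fT;\Q,G)$ is a union of open
simplices, and we define $\Hur^\Delta(\fT;\Q,G):=\Hur(\fT;\Q,G)^\Delta$.

\begin{cor}\label{cor:general}
The identity $\Hur^\Delta(\fT;\Q,G)\to\Hur(\fT;\Q,G)$ is a homotopy equivalence
between spaces of the homotopy type of a CW complex. If $\Q$ is augmented, the
same holds for $\Hur(\fT;\Q_+,G)$.
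\end{cor}

It remains to compare this model with the one of \cite{Hur1}. Let $\Q$ be
augmented, let $\fT=(\cR,\emptyset)$, and use the standard tiling.

\begin{lem}\label{lem:same}
The map $\upsilon\colon|\Arr(\Q)|\to\Hur(\cR;\hQ_+)^\Delta$ is a homeomorphism.
It sends closed cells onto finite subcomplexes, and open cells onto unions of
open simplices.
\end{lem}
\begin{proof}
For $f\in M$, the maps $\xi_f\circ(\bar s\times\bar t)$ and
$\overline{fs}\times\overline{ft}$ agree on $I_p\times I_q$. Both are products of
non-decreasing surjections of $\R$, so the segment joining them consists of
monotone morphisms. Corollary \ref{cor:path} gives
\[
 f\,e^{\ua}(s,t)=e^{\ua}(fs,ft).
\]
Hence open cells are $M^\times$-invariant, and the image of $e^{\ua}$ is
$M$-invariant. This image is a finite subcomplex of $|S|$, because $M^\times$
has finitely many orbits on $\Delta^p\times\Delta^q$. Conversely, every closed
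simplex of $\Hur(\cR;\hQ_+)^\Delta$ lies in the image of some $e^{\ua}$.

By compactness, both CW topologies agree with the Ran topology on these images.
In both of them, a set is closed exactly when it meets each image in a closed
set. So the two topologies coincide.
\end{proof}

\begin{cor}\label{cor:square}
Let $\Q$ be augmented. Then $\upsilon\colon\Hur^\Delta(\Q)\to\Hur(\mcR;\Q_+)$
and $\upsilon\colon|\Arr(\Q)|\to\Hur(\cR;\hQ_+)$ are homotopy equivalences. The
first map is a homeomorphism if and only if $\Q$ is locally finite, and
otherwise its source and target are not homeomorphic.
\end{cor}
\begin{proof}
The first statement follows from Theorem \ref{thm:model} and Lemma
\ref{lem:same}. The locally finite case of the second is
\cite[Theorem 9.1]{Hur2}.

Suppose that $a\in\Q$ has infinitely many factorisations. Each factorisation
$(a_1,\dots,a_r)$ is the only non-trivial row of an array. It thus gives a
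configuration in $\Hur(\mcR;\Q_+)_a$, which we may place on
$[\frac13,\frac23]\times\{\frac12\}$. Distinct factorisations give distinct open
cells, hence distinct open simplices.

Let $f\in M$ collapse $[\frac13,\frac23]$ to $\frac12$. Since $M$ is connected,
$f$ preserves the total monodromy. It therefore sends all these configurations
to the unique point of $\Hur(\mcR;\Q_+)_a$ supported on the centre of $\cR$. Now
apply Theorem \ref{thm:model}(3).
\end{proof}

\section{Poincar\'e PMQs}\label{sec:Poincare}
In this section $\Q$ is a locally finite PMQ.

\begin{nota}
For $b\in\hQ$ we put $\Hur_b=\Hur(\mcR;\Q_+)_b\cong\Hur^\Delta(\Q)(b)$. For
$a\in\Q_+$ we put $\cHur_a=\Hur(\cR;\Q_+)_a\cong|\Arr(\Q)(a)|$. The open cone on
a compact space $L$ is denoted $\mathring cL$; it is a point if $L$ is empty.
\end{nota}

As in \cite{Hur2}, a space is an \emph{$R$-homology manifold} if its local
homology at each point is a copy of $R$ concentrated in a single degree.

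\subsection{The reduced link}
\begin{defn}
For $a\in\Q_+$, the \emph{reduced link} $L_a\subset\cHur_a$ consists of the
configurations whose support meets the left side of $\cR$, the bottom side, and
at least one of the other two sides.
\end{defn}

The set $L_a$ is $M$-invariant. By Lemma \ref{lem:same} it is the realisation of
a finite simplicial set, hence a compact polyhedron \cite[Section 4.6]{FP}.

\begin{lem}\label{lem:cone}
There is a homeomorphism $\Hur_a\cong\R^2\times\mathring cL_a$, under which
one-point configurations correspond to $\R^2$ times the vertex. For every
commutative ring $R$, the local $R$-homology of $\Hur_a$ at a one-point
configuration is isomorphic to
\[
 \tilde H_{*-3}(L_a;R)\cong H_*(C(a)\otimes R).
\]
\end{lem}
\begin{proof}
Each point of $\cR$ supports exactly one configuration of $\cHur_a$. If
$L_a=\emptyset$ there are no other configurations, and $\Hur_a\cong\mcR$. Assume
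now that $L_a\neq\emptyset$.

For $\rho\in[0,1]$ let $g_\rho\colon\R\to\R$ be the continuous map which fixes
$0$, has slope $\rho$ on $[0,1]$, and has slope $1$ elsewhere. For $w\in\bH$ let
\[
 \tau_w(z)=z+\min\big(1,\max(0,\Im z+1)\big)\,w,
\]
which is a pointed homeomorphism of $\C$. The maps
$\xi_{w,\rho}=\tau_w\circ(g_\rho\times g_\rho)$ form a continuous family of
monotone morphisms $(\cR,\emptyset)\to(\bH,\emptyset)$, given on $\cR$ by
$z\mapsto w+\rho z$. They are homeomorphisms for $\rho>0$. They preserve the
total monodromy, since the family is connected and contains the identity.

For $\fc\in L_a$ let $[0,\alpha]\times[0,\beta]$ be the smallest rectangle
containing the support, so that $\max(\alpha,\beta)=1$. Define a continuous map
\[
 \Phi\colon[0,1]^2\times[0,1]\times L_a\to\cHur_a,\qquad
 \Phi(x,y,\rho,\fc)=(\xi_{w,\rho})_*\fc,
\]
where $w=x(1-\rho\alpha)+y(1-\rho\beta)\sqrt{-1}$. The preimage of $\Hur_a$ is
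$(0,1)^2\times[0,1)\times L_a$.

A configuration of $\Hur_a$ with at least two points has exactly one preimage.
Indeed $w$ must be the lower left corner of its bounding rectangle, and $\rho$
must be the length of the longer side. For $\rho=0$ we obtain the one-point
configuration at $(x,y)$. The map $\Phi$ is closed, having compact source and
Hausdorff target, so over $\Hur_a$ it is a quotient map. This gives the
homeomorphism.

Finally, $|\Arr(\Q)(a)|/|\NAdm(\Q)(a)|$ is the one-point compactification of
$\Hur_a$, hence the triple suspension of $L_a$. The statement about homology
follows.
\end{proof}

We also use the product structure of neighbourhoods from
\cite[Proposition 5.1 and the proof of Theorem 9.3]{Hur2}, in the following
form.

\begin{lem}[Bianchi]\label{lem:product}
The monodromies of $\fc\in\Hur_b$ on a suitable admissible generating set form a
factorisation $(a_1,\dots,a_k)$ of $b$, and every factorisation arises in this
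way. The configuration $\fc$ has an open neighbourhood homeomorphic to a product
of open neighbourhoods of one-point configurations in the spaces $\Hur_{a_i}$,
with $\fc$ corresponding to the tuple of these configurations.
\end{lem}

By the K\"unneth theorem, the local homology at $\fc$ is then the homology of
$C(a_1)\otimes\dots\otimes C(a_k)$, with any coefficients.

\subsection{From homology manifolds to manifolds}
A finite simplicial complex is a \emph{polyhedral homology $m$-manifold} if the
link of each $k$-simplex, $k\ge0$, has the integral homology of $S^{m-k-1}$. We
need the following form of the double suspension theorem \cite{Cannon,Edwards};
see also \cite[Section 1]{GalewskiStern}.

\begin{thm}[Cannon, Edwards]\label{thm:CE}
For $m\ge5$, a polyhedral homology $m$-manifold in which all links of vertices
are simply connected is a topological manifold.
\end{thm}

\begin{lem}\label{lem:Euclid}
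Let $L$ be a finite simplicial complex of dimension $d\ge-1$. Assume that the
total reduced integral homology of $L$, and of the link of each simplex of $L$,
is isomorphic to $\Z$. Then $\R^2\times\mathring cL\cong\R^{d+3}$.
\end{lem}
\begin{proof}
We first show by induction on $d$ that $L$ is pure and has the homology of
$S^d$. This is clear for $d\le0$. Let $d\ge1$. Links of vertices are pure by
induction, so each component of $L$ is pure. In a $d$-dimensional component, the
link of every $(d-1)$-simplex consists of two points. The sum of the
$d$-simplices of this component is thus a non-zero cycle modulo $2$. Hence the
reduced homology of $L$ is concentrated in degree $d$. In particular $L$ is
connected, and so it is pure.

Applying this to the links as well, we see that $L$ is a polyhedral homology
$d$-manifold with the homology of $S^d$. For $d\le2$ this forces $L\cong S^d$,
and we are done.

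For $d\ge3$ consider the join $S^1*L$, a polyhedral homology manifold of
dimension $d+2\ge5$. Its vertex links have the form $S^0*L$ or
$S^1*\mathrm{lk}(v,L)$. Each is the join of a connected complex with a non-empty
one, so it is simply connected. By Theorem \ref{thm:CE}, $S^1*L$ is a closed
topological manifold. It is simply connected and has the homology of a sphere,
so it is homeomorphic to $S^{d+2}$ by \cite{Newman}. Therefore
$\R^2\times\mathring cL\cong\mathring c(S^1*L)\cong\R^{d+3}$.
\end{proof}

\begin{thm}\label{thm:component}
Let $b\in\hQ$, and let $D(b)\subseteq\Q_+$ be the set of elements occurring in
some factorisation of $b$. The following are equivalent:
\begin{enumerate}
 \item $\Hur_b$ is a topological manifold;
 \item $\Hur_b$ is a $\Z$-homology manifold;
 \item $\bigoplus_iH_i(C(a))\cong\Z$ for all $a\in D(b)$;
 \item $\Hur_a\cong\R^{2h(a)}$ for all $a\in D(b)$.
\end{enumerate}
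\end{thm}
\begin{proof}
Clearly (1) implies (2), and (4) implies (1) by Lemma \ref{lem:product}.

Assume (2), and let $(a_1,\dots,a_k)$ be a factorisation of $b$. For each prime
$\ell$ the complex $C(a_1)\otimes\dots\otimes C(a_k)\otimes\mathbb F_\ell$ has
one-dimensional total homology. Hence so does each
$C(a_i)\otimes\mathbb F_\ell$. As $C(a_i)$ is finitely generated and free, the
universal coefficient theorem gives (3).

Assume (3), and let $a\in D(b)$. Then $D(a)\subseteq D(b)$, so the total local
homology of $\Hur_a$ at every point is $\Z$. Triangulate $L_a$. Up to a shift,
the local homology groups of $\R^2\times\mathring cL_a$ are the reduced homology
groups of $L_a$ and of the links of its simplices. By Lemmas \ref{lem:cone} and
\ref{lem:Euclid}, $\Hur_a$ is a Euclidean space.

To find its dimension, take a factorisation of $a$ of length $h(a)$. Its entries
$a_i$ admit no factorisation of length greater than one, so
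$\Hur_{a_i}\cong\R^2$. By Lemma \ref{lem:product} the dimension is $2h(a)$.
\end{proof}

Theorem \ref{thm:C} follows by letting $b$ range over $\hQ$. The element $\one$
causes no problem, as $\Hur_\one$ is a point and $C(\one)=\Z$.

\section{Brieskorn PMQs}\label{sec:Brieskorn}
In this section we construct the examples showing that Theorems \ref{thm:A} and
\ref{thm:C} are sharp. Fix $n\ge3$ and positive integers
$\up=(p_i)_{i\in\Z/n}$.

\subsection{The construction}
For $I\subseteq\Z/n$ put $\partial I=\set{i\in I\mid i+1\notin I}$. Let
$\chi_I(i)$ be $1$ if $i+1\in I$, and $0$ otherwise.

\begin{defn}
The set $\Q(\up)$ consists of the pairs $(I,x)$ with $I\subseteq\Z/n$ and
$x\in\prod_{i\in\partial I}\Z/p_i$. We call the elements of $I$ the
\emph{colours} of $(I,x)$. The unit is the element with $I=\emptyset$.
Conjugation is given by
\[
 (I,x)^{(J,y)}=(I,\,x+\chi_J|_{\partial I}).
\]
The product of $(I,x)$ and $(J,y)$ is defined exactly when $I\cap J=\emptyset$.
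It is obtained by restricting $(x,y)$ along the inclusion
$\partial(I\cup J)\subseteq\partial I\sqcup\partial J$:
\[
 (I,x)(J,y)=\big(I\cup J,\,(x,y)|_{\partial(I\cup J)}\big).
\]
\end{defn}

We check that this is a PMQ. Conjugations are commuting bijections which
preserve colours and depend only on the colours of the exponent; this gives
self-distributivity. We have $a^a=a$ because $\chi_I$ vanishes on $\partial I$.
The product is associative and commutative, and conjugations preserve it. The
identity $a^{bc}=(a^b)^c$ follows from $\chi_{J\sqcup K}=\chi_J+\chi_K$.
Finally, $ab=b\,a^b$ holds because $\chi_J$ vanishes on $\partial(I\cup J)$.

The PMQ $\Q(\up)$ is finite and locally finite, with $h(I,x)=|I|$. It has a
single element $c$ with $h(c)=n$.

\subsection{Hurwitz spaces of Brieskorn PMQs}
For $a=(I,x)\neq\one$ consider the affine variety
\[
 V_a=\set{(z,u)\in\C^I\times\C^{I\setminus\partial I}\ \middle|\
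 u_i^{p_i}=z_i-z_{i+1}\text{ for all }i\in I\setminus\partial I}.
\]

\begin{lem}\label{lem:variety}
The space $\cHur_a$ is homeomorphic to $\set{(z,u)\in V_a\mid z\in\cR^I}$, in
such a way that $(z,u)$ has support $\set{z_i\mid i\in I}$. For
$i\in I\setminus\partial I$, global conjugation by an element with the single
colour $i+1$ multiplies $u_i$ by $e^{-2\pi\sqrt{-1}/p_i}$ and fixes all other
coordinates.
\end{lem}
We prove Lemma \ref{lem:variety} in Subsection \ref{subsec:proofvariety}. Recall
the Brieskorn manifold \cite{Brieskorn}
\[
 \Sigma(\up)=\Big\{u\in\C^n\ \Big|\ \sum u_i^{p_i}=0,\ |u|=1\Big\}.
\]

\begin{prop}\label{prop:Brieskorn}
For $a\in\Q(\up)\setminus\set{c}$ the space $\Hur_a$ is a manifold, whereas
$L_c\cong\Sigma(\up)$. Hence $\Q(\up)$ is $R$-Poincar\'e if and only if
$\Sigma(\up)$ has the $R$-homology of a sphere. It is Poincar\'e if and only if
$\Sigma(\up)$ is an integral homology sphere.
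\end{prop}
\begin{proof}
Let $\emptyset\neq I\neq\Z/n$. The $u_i$, together with the $z_i$ for
$i\in\partial I$, are then free coordinates on $V_a$. So $\Hur_a$ is an open
subset of $\C^I$.

For $a=c$, the coordinates $(z_1,u)$ identify $V_c$ with
$\C\times\{\sum u_i^{p_i}=0\}$. Translations and positive dilations act on $V_c$
by $z_i\mapsto w+\rho z_i$ and $u_i\mapsto\rho^{1/p_i}u_i$. Every orbit with
$u\neq0$ meets $L_c$ exactly once, and it meets $\set{0}\times\Sigma(\up)$
exactly once. This gives a continuous bijection from the compact space $L_c$ to
$\Sigma(\up)$, which is a homeomorphism.

The remaining claims follow from Lemmas \ref{lem:cone} and \ref{lem:product} and
from Theorem \ref{thm:C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
We use the following classical facts \cite{Brieskorn,Milnor}. The manifold
$\Sigma(2,2,\ell)$ is a lens space with fundamental group $\Z/\ell$. The
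manifold $\Sigma(2,\dots,2)$ is the unit tangent bundle of $S^{n-1}$. The
manifold $\Sigma(2,3,5)$ is the Poincar\'e homology sphere.

(1) If a prime $\ell$ is invertible in $R$, then $\Q(2,2,\ell)$ is
$R$-Poincar\'e but not Poincar\'e.

Conversely, suppose that no prime is invertible in $R$, and let $\Q$ be
$R$-Poincar\'e. By Lemma \ref{lem:cone}, each bounded free complex
$C(a)\otimes R$ has homology $R$ in a single degree. It is therefore chain
homotopy equivalent to a shift of $R$. For every prime $\ell$ the ring $R$ maps
to a field of characteristic $\ell$, so $C(a)\otimes\mathbb F_\ell$ has
one-dimensional total homology. Hence the total homology of $C(a)$ is $\Z$, and
Theorem \ref{thm:C} applies.

(2) Take $\Q(2,\dots,2)$, with $n$ entries. The unit tangent bundle of $S^{n-1}$
has non-zero homology in degree $n-2$, so it is not a homology sphere.

(3) The PMQ $\Q(2,3,5)$ has $1+10+10+1=22$ elements, and it is Poincar\'e. By
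Theorem \ref{thm:C} we have $\Hur_c\cong\R^6$. The one-point configurations form
a single $2$-cell of the stratification, which is closed in $\Hur_c$. By Lemma
\ref{lem:cone} its complement is $\R^3\times\Sigma(2,3,5)$, which is not simply
connected. By general position, removing a subcomplex of codimension $4$ from a
PL manifold does not change the fundamental group. So this cell is not a
subcomplex of any triangulation of $\Hur_c$ as a PL manifold.
\end{proof}

\subsection{Connected fibres are necessary}
The following proposition gives the precise meaning of the last sentence of
Theorem \ref{thm:A}.

\begin{prop}\label{prop:necessary}
Let $\xi\colon\C\to\C$ be a continuous map which is the identity outside $\mcR$
and satisfies $\xi(\mcR)\subseteq\mcR$. The following are equivalent:
\begin{enumerate}
 \item all fibres of $\xi$ are connected;
 \item for every augmented PMQ $\Q$ there is a continuous self-map $\Xi$ of
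 $\Hur(\cR;\hQ_+)$ which acts on supports by $P\mapsto\xi(P)$, preserves the
 total monodromy, and commutes with global conjugation.
\end{enumerate}
\end{prop}
\begin{proof}
If (1) holds, then $\xi$ is a monotone morphism, and we take $\Xi=\xi_*$. It
preserves the total monodromy because $\xi$ fixes a large loop around $\cR$.

Assume (2), and take $\Q=\Q(2,2,2)$ and $a=(\set{1,2},0)$. By Lemma
\ref{lem:variety}, $\Xi$ restricts to a self-map of
\[
 \cHur_a=\set{(z_1,z_2,u)\in\cR^2\times\C\mid u^2=z_1-z_2}
\]
which commutes with the involution $u\mapsto-u$.

Let $w\in\mcR$, let $z$ be a point of the compact set
$F=\xi^{-1}(w)\subset\mcR$, and let $\beta$ be a loop in $\mcR\setminus F$. Lift
$(\beta,z)$ to a path in $\cHur_a$. Its endpoints agree if $\beta$ winds an even
number of times around $z$, and otherwise the involution exchanges them. The
image of this path under $\Xi$ lifts either $(\xi\beta,w)$ or $(w,\xi\beta)$,
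and it stays in the region where the involution is free. Hence the winding
number of $\beta$ around $z$ has the same parity as that of $\xi\beta$ around
$w$. In particular this parity does not depend on $z\in F$.

Suppose that $F$ is the disjoint union of two non-empty compact sets, containing
points $z$ and $z'$ respectively. Then some $1$-cycle in $\mcR\setminus F$ winds
once around $z$ and zero times around $z'$. One of the loops forming this cycle
has winding numbers of different parity around $z$ and $z'$, a contradiction. So
$F$ is connected. The fibres over points outside $\mcR$ are single points.
\end{proof}

\appendix
\section{Deferred proofs}\label{sec:deferred}

\subsection{Proof of Lemma \ref{lem:monotone}}\label{subsec:proofmonotone}
The map $\xi$ extends to a surjection of $S^2=\C\cup\set{\infty}$ with connected
fibres, so preimages of connected subsets of $S^2$ are connected. Let
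$B\subset\C$ be the interior of a Jordan curve. Then $\xi^{-1}(B)$ is a
connected open subset of $\C$ whose complement in $S^2$ is connected. It is
therefore homeomorphic to $\R^2$.

In particular $\xi$ is a weak equivalence over every open round disc. A map
which is a weak equivalence over each member of a basis of open sets is a weak
equivalence \cite[Theorem 6]{McCord}. Applying this over $V$ proves (1).

For (2), let $D$ be the closed disc bounded by the given Jordan curve. Choose a
smaller closed disc $K\subset\mathring D$ containing $A$, such that
$D\setminus K$ is a half-open annulus. The set $\xi^{-1}(K)$ is compact in
$\xi^{-1}(\mathring D)\cong\R^2$. Hence there is a clockwise Jordan curve
$\beta\subset\xi^{-1}(\mathring D\setminus K)$ which encloses $\xi^{-1}(K)$ and
bounds a disc in $\xi^{-1}(\mathring D)$. This curve avoids $\xi^{-1}(P')$, and
the points of $P$ that it encloses are exactly those of $P\cap\xi^{-1}(A)$.

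For $w\in K$, the curve $\beta$ encloses the whole fibre over $w$. Since $\xi$
has degree $1$, the loop $\xi\beta$ winds once clockwise around $w$. So
$\xi\beta$ is freely homotopic to the clockwise boundary of $D$ inside
$D\setminus K\subset\C\setminus P'$. It follows that $\xi^*g$ lies in the
conjugacy class of $\beta$.

\subsection{Proof of Lemma \ref{lem:variety}}\label{subsec:proofvariety}
Let $\fc\in\cHur_a$. The product of its local monodromies is defined in
$\Q(\up)$ and equals $a=(I,x)$, so their sets of colours partition $I$. Let
$z_i\in P$ be the point carrying the colour $i$. In a normal neighbourhood
$\fU(\fc;\uU)$, the colours of a point $z\in P$ are distributed among points of
$U_z$. Hence $z_i$ is a continuous function of $\fc$.

Let $i\in I\setminus\partial I$. If $z_i=z_{i+1}$ we put $u_i=0$. Otherwise
choose a path $\gamma$ from $*$ to $z_i$ which meets $P$ only at its endpoint.
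It determines two things.
\begin{itemize}
 \item It gives a clockwise loop $g_\gamma\in\fQ(P)$ around $z_i$. As the colour
 $i+1$ does not occur at $z_i$, the element $\psi(g_\gamma)$ has an $i$-th
 coordinate $m_\gamma\in\Z/p_i$.
 \item It gives a $p_i$-th root $r_\gamma$ of $z_i-z_{i+1}$. We obtain it by
 continuing the function $v\mapsto(v-z_{i+1})^{1/p_i}$ along $\gamma$, starting
 from the principal value at $v=*$. Note that $*-z_{i+1}$ lies in the open lower
 half-plane.
\end{itemize}
Put $\zeta_i=e^{2\pi\sqrt{-1}/p_i}$ and $u_i=r_\gamma\zeta_i^{-m_\gamma}$.

We check that $u_i$ does not depend on $\gamma$. Up to homotopy, any other path
has the form $g^{-1}\gamma$ with $g\in\fG(P)$, and it gives the loop
$g_\gamma^{\,g}$. Let $k$ be the clockwise winding number of $g$ around
$z_{i+1}$. Conjugation by a generator of $\fG(P)$ adds $1$ to the $i$-th
coordinate if that generator surrounds $z_{i+1}$, and adds $0$ otherwise. So
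$m_\gamma$ increases by $k$. At the same time $r_\gamma$ is multiplied by
$\zeta_i^k$, so $u_i$ is unchanged. The formula for $u_i$ also shows that global
conjugation acts as stated.

The map $\fc\mapsto(z,u)$ is a bijection onto the required subset of $V_a$.
Indeed, fix $z$ and an admissible generating set. A configuration over $z$ with
total monodromy $a$ is given by the coordinates of the local monodromies. Those
indexed by $i\in\partial I$ must equal $x_i$. The others are one free element of
$\Z/p_i$ for each $i\in I\setminus\partial I$ with $z_i\neq z_{i+1}$. These
choices correspond bijectively to the choices of the roots $u_i$.

It remains to prove that $u_i$ is continuous. Where $z_i=z_{i+1}$ this follows
from $|u_i|^{p_i}=|z_i-z_{i+1}|$. Suppose that $z_i\neq z_{i+1}$. Choose $\uU$
and $\gamma$ so that $\gamma$ stays outside $\bar\uU$ until it enters
$\bar U_{z_i}$, and then remains there. For $\fc'\in\fU(\fc;\uU)$, define
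$\gamma'$ by modifying $\gamma$ inside $U_{z_i}$ so that it ends at $z'_i$.

By \eqref{eq:normal}, $\psi(g_\gamma)$ is a product of local monodromies of
$\fc'$, one of which we may take to be $\psi'(g_{\gamma'})$. The $i$-th
coordinate of this product is that of the factor with colour $i$, so
$m_{\gamma'}=m_\gamma$. The root $r_{\gamma'}$ depends continuously on
$(z'_i,z'_{i+1})\in U_{z_i}\times U_{z_{i+1}}$, since these two sets are convex
and disjoint. Thus $u_i$ is continuous.

As $\cHur_a$ is compact, the continuous bijection $\fc\mapsto(z,u)$ is a
homeomorphism.

\end{document}
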